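\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ad}{ad}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\Lam}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\1}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Light cones near equilibrium]{On the light cone of long-ranged Bose-Hubbard and spin Hamiltonians near equilibrium}
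\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast information spreads under Hamiltonians with smooth couplings decaying like $|x-y|^{-\alpha}$ in $d$ dimensions. The states may be ground states, Gibbs states at any finite temperature, or any states of bounded excess free energy. No gap or clustering is assumed. For repulsive Bose-Hubbard Hamiltonians at positive density and for spin systems, we prove thermodynamically stable Lieb-Robinson bounds with the following light cones, up to logarithms: (i) $t\sim R^{\min\{1,(\alpha-d)/3\}}$ for every $\alpha>d$. (ii) A linear cone for $\alpha\ge d+1$ if only the density-density interaction is long-ranged. In operator norm, by contrast, no polynomial cone exists for $\alpha\le2d$, even for spins. For spin systems in $d\ge2$, we show that the exponent in (i) is optimal for operations of bounded energy. The proof replaces the long-range terms by auxiliary collective variables, whose speed is controlled by the variational principle.
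\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the speed of information in large lattice systems with power-law couplings. Such systems are realized with magnetic atoms, polar molecules, trapped ions and Rydberg arrays \cite{Baier,Defenu}. Our main example is the long-ranged Bose-Hubbard Hamiltonian on a finite set $\Lam\subset\Z^d$,
\begin{equation}\label{BH}
H=\sum_{x,y\in\Lam}J_{xy}a_x^*a_y+\frac12\sum_{x,y\in\Lam}V_{xy}a_x^*a_y^*a_ya_x ,
\end{equation}
where $J_{xy}$ and $V_{xy}$ decay like $|x-y|^{-\alpha}$. Let $\tau_t(A)=e^{itH}Ae^{-itH}$. A Lieb-Robinson bound (LRB) \cite{LR} states that $[\tau_t(A),B]$ is small if $A$ and $B$ are a distance $R$ apart and $(t,R)$ lies outside a light cone. Four difficulties have to be dealt with at once.
\begin{enumerate}[label=(\alph*)]
\item The density is positive, and the bounds must be \emph{uniform in the volume}.
\item The local terms are \emph{unbounded}, because many bosons can share a site.
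\item The couplings are \emph{long-ranged}. Two neighboring cubes of side $\ell$ can interact with strength $\ell^{2d-\alpha}$, which grows with $\ell$ if $\alpha<2d$.
\item There is \emph{no small parameter}, and the state may be gapless, critical or ordered. In particular, sums over large cubes need not have normal fluctuations.
\end{enumerate}

For spin systems, (c) is well understood in operator norm. Hastings and Koma \cite{HK} proved a logarithmic cone for $\alpha>d$. The cone is polynomial for $\alpha>2d$, with $t\sim R^{\min\{1,\alpha-2d\}}$ up to arbitrarily small losses in the exponent, and it is linear for $\alpha>2d+1$ \cite{FGCG,CL19,KS20,TGB}. Time-dependent protocols show that these thresholds are sharp and that no polynomial cone exists for $\alpha\le2d$ \cite{TGD}. The range $\alpha\le 2d$ contains dipolar interactions in the plane and van der Waals interactions in space. Better bounds are known for commuting interactions \cite{LW} and in the Frobenius norm, that is, at infinite temperature \cite{KS21a,CL21}; the optimal Frobenius cone in every dimension is the subject of the recent work \cite{SLUMG}. The infinite-temperature state is a product state, so (d) does not arise there.

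For bosons with short-range couplings, the cone is linear or almost linear in suitable stationary states \cite{KS21b,YL}. For general states of bounded density it is $R\sim t^d$ \cite{KVS,EL}. Lemm, Rubiliani and Zhang \cite{LRZ} treated \eqref{BH}, building on \cite{FLS}. They proved ballistic particle transport for $\alpha>d+1$ and the first thermodynamically stable LRB. The latter requires $\alpha>3d+2$ and an initial state with an empty shell between the two observables. Rubiliani, Shang and Kuwahara \cite{RSK} then covered states of bounded density for $\alpha>2d$. Their cone for \eqref{BH} is $R\sim t^{1+(d+1)\max\{1,1/(\alpha-2d)\}}$. Two problems are left open by these works.
\begin{itemize}
\item \emph{Problem 1: Ballistic propagation at positive density.} Does information travel ballistically under \eqref{BH} in ground states and thermal states, which have no empty regions? How close to the particle threshold $d+1$ can $\alpha$ be? It is asked in \cite{RSK} whether stationarity restores the exponents of spin systems.
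\item \emph{Problem 2: A polynomial light cone for $d<\alpha\le2d$.} To our knowledge, no such cone is known for general ground states or Gibbs states at finite temperature, for bosons or for spins.
\end{itemize}

We answer both for couplings that are smooth functions of position, as the pure power laws and the dipolar coupling are. Call a state \emph{near equilibrium} if its free energy exceeds the minimum by at most a constant $E$, independent of the volume. Informally, and up to powers of $\log R$, the results are as follows.
\begin{itemize}
\item \textbf{Light cone for all $\alpha>d$.} For repulsive Hamiltonians \eqref{BH} and for spin systems, the commutator $[\tau_t(A),B]$ is small in every state near equilibrium if
\[
t\ll R^{\min\{1,(\alpha-d)/3\}} .
\]
The cone is thus linear for $\alpha\ge d+3$. If the hopping has finite range, it is linear for $\alpha\ge d+1$.
\item \textbf{Free-energy cost of a fast signal.} In a spin system, operations that have free energy $E$ at their disposal can fail to commute across a distance $R$ only if
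\[
Et^3\gtrsim R^{\min\{3,\alpha-d\}} .
\]
\item \textbf{Optimality.} For $d\ge2$ and $d<\alpha<d+3$, there are time-independent spin Hamiltonians that attain $t\sim R^{(\alpha-d)/3}$ with $E=O(1)$.
\end{itemize}
Section \ref{secSetup} contains the precise statements.

Some consequences are worth spelling out. For $d\ge2$ and $d<\alpha<2d+1$, bosons near equilibrium obey a strictly narrower cone than spins do in operator norm. Dipolar spins in the plane ($\alpha=3$) obey $R\lesssim t^3$, whereas the operator norm allows faster than polynomial spreading. The cone is linear up to logarithms for van der Waals interactions in $d=3$, and for the planar Bose-Hubbard model with nearest-neighbor hopping and dipolar repulsion.

The method is different from the ASTLO method of \cite{LRZ}. We write the long-range part of $H$ as a sum of terms $gM^2$. Here $M$ is a sum of on-site operators over a cube of side $\ell$, divided by $\ell^{d/2}$, and $g\sim\ell^{d-\alpha}$. Because of (d), we know nothing about the size of $M$. Its \emph{speed} $i[H,M]$, however, is $O(\sqrt E)$. Otherwise a small rotation generated by $M$ would push the free energy below its minimum. We exploit this by attaching to each $M$ a pointer $q$ that follows it with precision $\Delta$, through an exact unitary transformation. The term $gM^2$ then becomes an on-site field controlled by $q$, which transmits no information. Two couplings remain, of sizes $g\Delta^2$ and $\sqrt E/\Delta$. Balancing them gives the rate $(Eg)^{1/3}$ at scale $\ell$.

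Several ingredients have classical origins. The pointers are a multiscale version of the auxiliary collective coordinates of Bohm and Pines \cite{BP}. The bound on the speed is a quantitative form of passivity \cite{PW} and of Bloch's theorem on equilibrium currents \cite{Bohm}. Its proof combines an energy-entropy inequality (cf.\ \cite[Sect.~5.3]{BR}) with the Herbst argument \cite{Ledoux}. Lemma \ref{lemG} plays the role of the substate theorem \cite{JRS}. Adding interactions scale by scale follows \cite{FGCG,KS20,TGB}, and occupation cutoffs that grow with the distance appear in \cite{RSK}.

\medskip
\textbf{Organization of the paper.} Section \ref{secSetup} states the results, and Section \ref{secPre} collects preliminaries. In Section \ref{secMain}, we reduce the bound for spins to two propositions. The first constructs an effective Hamiltonian. It is proved in Section \ref{secEff} from a current estimate, which is proved in Section \ref{secCur}. The second is a multiscale LRB, proved in Section \ref{secMS}. Section \ref{secBos} treats bosons and Section \ref{secOpt} proves optimality. The appendix contains the decomposition of the couplings.

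\section{Setup and Main Results}\label{secSetup}

\subsection{Power-law decay assumption}
Distances are measured in the supremum norm. Fix $C_0,r_0\ge1$. A real function $J$ on $\{(x,y)\in\R^d\times\R^d:x\ne y\}$ is a \emph{kernel of order $\alpha$} if
\begin{equation}\label{kernel}
|\partial^\gamma J(x,y)|\le C_0|x-y|^{-\alpha-|\gamma|}\qquad(|\gamma|\le6d+3).
\end{equation}
Translation invariance is not required. Our results distinguish two cases: $\nu=0$ is the general case, and $\nu=1$ means that the long-range terms involve only a conserved density. We set
\begin{equation}\label{zeta}
\zeta:=\min\{3,\ \alpha-d+2\nu\}.
\end{equation}

\textbf{Notation.} We write $\br t=1+|t|$, $U_t=e^{-itH}$, $B_r=\{x\in\Z^d:|x|\le r\}$ and $X_r=\{x\in\Z^d:\dist(x,X)\le r\}$. The anticommutator is $\{\cdot,\cdot\}$. For a density matrix $\rho$ we use the seminorm
\[
\norm{T}_\rho:=(\tr\rho\,T^*T)^{1/2}.
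\]
It dominates both $|\tr\rho T|$ and $\norm{T\rho}_1$. The quantity $\norm{[\tau_t(A),B]}_\rho^2$ is the out-of-time-order commutator.

For $0<\beta<\infty$, let $\rho_\beta=e^{-\beta H}/\tr e^{-\beta H}$. The \emph{excess free energy} of $\rho$ is
\[
\cE(\rho):=\beta^{-1}\tr\rho(\log\rho-\log\rho_\beta)\ge0 .
\]
This is the free energy $\tr\rho H-\beta^{-1}S(\rho)$ minus its minimal value, where $S$ is the von Neumann entropy. For $\beta=\infty$ we set $\cE(\rho):=\tr\rho H-\inf\operatorname{spec}H$. The excess is conserved by the dynamics, and it vanishes on Gibbs states and on all ground states, respectively.

\subsection{Main result 1: Lieb-Robinson bound for long-ranged bosons}
Let $H$ be given by \eqref{BH} on the bosonic Fock space, with $J$ Hermitian and $V$ real symmetric. The chemical potential is included in the diagonal of $J$. We write $n_x=a_x^*a_x$ and $N_Z=\sum_{x\in Z}n_x$. Let $\alpha>d$ and assume that
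\[
|J_{xx}|\le C_0,\qquad C_0^{-1}\le V_{xx}\le C_0,\qquad V_{xy}\ge0 ,
\]
and that, off the diagonal, $V$ is the restriction of a kernel of order $\alpha$. For the hopping we assume one of the following.
\begin{itemize}
\item[$\nu=0$:] Off the diagonal, $\operatorname{Re}J$ and $\operatorname{Im}J$ are restrictions of kernels of order $\alpha$.
\item[$\nu=1$:] $|J_{xy}|\le C_0$, and $J_{xy}=0$ for $|x-y|>r_0$.
\end{itemize}

\begin{theorem}[Main result 1, bosons near equilibrium]\label{thmBos}
For every $E>1$ there is $C=C(d,\alpha,r_0,C_0,E)$ such that the following holds for all finite $\Lam$. Let $\beta\in(0,\infty]$ satisfy $1+\beta^{-1}\le E$, and let $\cE(\rho)\le E$. Let $A,B$ be bounded operators that commute with $N_\Lam$ and are supported in sets $X,Y$ of diameter at most $r_0$, with $R=\dist(X,Y)\ge3$. Then, for all $t\in\R$,
\begin{equation}\label{eqBos}
\norm{[\tau_t(A),B]}_\rho\le C\norm A\norm B(\log R)^C\bigg(\frac{\br t^3}{R^\zeta}\bigg)^{1/17}.
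\end{equation}
\end{theorem}

This theorem is proved in Section \ref{secBos}. The right-hand side tends to zero as $t\to\infty$ if $R\ge t^{3/\zeta}(\log t)^{C'}$ with a suitable constant $C'$. No assumption on the occupation numbers is made; the necessary bounds are derived.

\subsection{Main result 2: free-energy cost of fast signals}
Let each site carry a Hilbert space of finite but arbitrary dimension, and let
\begin{equation}\label{Hspin}
H=\sum_{\diam Z\le r_0}h_Z+\sum_{a=1}^{a_0}\sum_{x\ne y}J^a(x,y)S_x^aT_y^a .
\end{equation}
Here $h_Z$, $S_x^a$, $T_x^a$ are Hermitian operators of norm at most $C_0$, supported in $Z$ and at $x$, respectively. Each $J^a$ is a kernel of order $\alpha$. The two cases are now as follows.
\begin{itemize}
\item[$\nu=0$:] $\alpha>d$, with no further assumption.
\item[$\nu=1$:] $\alpha>d-1$, there are operators $n_x$ with $S_x^a=T_x^a=n_x$, and $[h_Z,N_Z]=0$ for all $Z$.
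\end{itemize}
An operator is \emph{local} if it is supported in a set $Z$ of diameter at most $r_0$ and, in case $\nu=1$, commutes with $N_Z$. A \emph{kick of strength $E$ in $X$} is a unitary
\[
e^{iF},\qquad F=\sum_ZF_Z,\qquad\sum_Z\norm{F_Z}^2\le E,
\]
where the $F_Z$ are local and Hermitian, and the sets $Z\subset X$ are pairwise disjoint. Kicks of bounded strength inject bounded energy into an equilibrium state (Lemma \ref{lemKick}). Every local operator $A$ is a linear combination of four kicks of strength $\pi^2$ with coefficients at most $\norm A$. Kicks may also be spread over a large region.

\begin{theorem}[Main result 2, spins near equilibrium]\label{thmSpin}
There is $C=C(d,\alpha,r_0,a_0,C_0)$ such that the following holds for all finite $\Lam$. Let $\beta\in(0,\infty]$, $E\ge1+\beta^{-1}$ and $\cE(\rho)\le E$. Let $X,Y\subset\Lam$ have distance $R\ge3$ and diameters at most $R$. Let $A$ and $B$ be kicks of strength $E$ in $X$ and $Y$. Then, for all $t\in\R$,
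\begin{equation}\label{eqSpin}
\norm{[\tau_t(A),B]}_\rho\le C(\log R)^C\bigg(\frac{E\br t^3}{R^\zeta}\bigg)^{1/5}.
\end{equation}
\end{theorem}

The proof occupies Sections \ref{secPre}--\ref{secMS}.

\subsection{Main result 3: optimality of the exponent}
\begin{theorem}[Main result 3, a fast signal at bounded energy]\label{thmOpt}
Let $d\ge2$, $\nu=0$, $d<\alpha<d+3$ and $\beta=\infty$. There are fixed $r_0,a_0,C_0,E,C$ and, along a sequence $R\to\infty$, Hamiltonians \eqref{Hspin}, states $\rho$ and kicks $A,B$ as in Theorem \ref{thmSpin}, and times $0<t\le CR^{(\alpha-d)/3}$, such that
\[
\norm{[\tau_t(A),B]}_\rho\longrightarrow2 .
\]
\end{theorem}

This theorem is proved in Section \ref{secOpt}. It shows that $d+3$ is the exact threshold for an almost linear cone in the setting of Theorem \ref{thmSpin} with $\nu=0$ and $d\ge2$.

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item The states need not be stationary. They include equilibrium states after a bounded number of local operations. They do not include global quenches, whose excess is extensive. In Theorem \ref{thmSpin}, $E$ may grow with $R$.
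\item The kicks in Theorem \ref{thmOpt} are spread over regions of size $R$, and the Hamiltonians depend on $R$. We do not know the optimal exponent for single-site observables, for the Hamiltonians \eqref{BH}, or for $\nu=1$. Spin-wave theory predicts modes with frequency $|k|^{(\alpha-d)/2}$ in ordered phases with $\alpha<d+2$ \cite{FNR}. One therefore does not expect a linear cone down to $\alpha=d+1$ when the hopping is long-ranged.
\item The derivative bounds in \eqref{kernel} are used in an essential way. Couplings with irregular signs are not covered. The powers of $\log R$ and the exponents $1/5$ and $1/17$ have not been optimized.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{secPre}

We prove Theorem \ref{thmSpin} under a slightly weaker assumption, which is needed for bosons. Translate the lattice so that $0\in X$; then $X\cup Y\subset B_{3R}$. Put
\[
b:=\log R,\qquad b(Z):=\log\big(R+\max_{x\in Z}|x|\big).
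\]
In place of the uniform norm bounds in \eqref{Hspin}, we only assume
\begin{equation}\label{weights}
\norm{h_Z}\le C_0b(Z)^4,\qquad\norm{S_x^a},\norm{T_x^a}\le C_0b(x)^2 .
\end{equation}
Since the left-hand side of \eqref{eqSpin} is at most $2$, we may take $R$ large. By continuity, we may also take $\beta<\infty$ and $\rho$ invertible, after doubling $E$. Constants $C,c$ depend only on the parameters listed in the theorem being proved. We write $f\lesssim g$ for $f\le Cb^Cg$, and set
\[
\sigma:=\alpha-d,\qquad z:=(\sigma+2\nu)/3,\qquad\text{so that}\qquad\zeta=3\min\{1,z\},\quad z>0,\quad\sigma+\nu>0 .
\]
Throughout, $\Theta\ge1+\beta^{-1}$ is an energy cutoff that will be chosen at the end.

\subsection{Collective variables}
A \emph{cube of scale $\ell\in\{1,2,4,\dots\}$} is a set $Q=(\ell u+[-4\ell,4\ell]^d)\cap\Z^d$ with $u\in\Z^d$. Sites outside $\Lam$ carry the trivial Hilbert space.

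\begin{lemma}\label{lemDec}
$H$ is a norm limit of finite sums
\begin{equation}\label{Habs}
\sum_Zh_Z+\sum_{j=1}^{j_*}g_jM_j^2,\qquad M_j=\sum_{x\in Q_j}m_{j,x},
\end{equation}
with real $g_j$ and Hermitian on-site operators $m_{j,x}$. Each $Q_j$ is a cube of scale $\ell_j$. There are weights $w_j>0$ with $\sum_{j:Q_j=Q}w_j\le1$ for every cube $Q$ such that, with $b_j:=b(Q_j)$,
\[
\norm{m_{j,x}}\le\ell_j^{-d/2},\qquad|g_j|\le Cb_j^4w_j^3\ell_j^{-\sigma}.
\]
If $\nu=1$, each $m_{j,x}$ is a multiple of $n_x$. For every local operator $O$,
\begin{equation}\label{MO}
\norm{[M_j,O]}\le C\ell_j^{-d/2-\nu}\norm O .
\end{equation}
\end{lemma}

The proof is in Appendix \ref{appDec}. The commutator in \eqref{MO} is supported where $O$ is, and it vanishes unless that support meets $Q_j$. For $\nu=0$, \eqref{MO} clearly holds for every $O$ acting on a bounded number of sites.

Both $\cE(\rho)$ and the left-hand side of \eqref{eqSpin} are continuous in $H$. So we assume from now on that $H$ equals \eqref{Habs}. We order the terms so that $\ell_1\ge\ell_2\ge\cdots$, and write $f\lesssim_jg$ for $f\le Cb_j^Cg$. Only boundedly many cubes of a given scale contain a given site, or meet a given cube of no larger scale. Hence, for fixed $\delta>0$ and $s\ge0$,
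\begin{equation}\label{sums}
\sum_{k:\,x\in Q_k}w_kb_k^s\ell_k^{-\delta}\le Cb(x)^s,\qquad
\sum_{k\le j:\,Q_k\cap Q_j\ne\emptyset}w_kb_k^s\ell_k^{-\delta}\le Cb_j^s .
\end{equation}

\subsection{Currents}
We consider sums $Y=\sum_iY_i$ in which each term acts on at most $r$ sites, where $r=r(d,r_0)$ is a sufficiently large constant. Products and commutators are expanded term by term. For such an expansion, let
\[
\norm Y_\Sigma:=\sum_i\norm{Y_i},\qquad\norm Y_\loc:=\max_x\sum_{i:\,Y_i\text{ acts on }x}\norm{Y_i}.
\]
An $n$-fold commutator of terms acts on at most $(n+1)r$ sites. Therefore
\begin{equation}\label{nested}
\norm{\ad_K^nY}\le n!\,(2r\norm K_\loc)^n\norm Y_\Sigma .
\end{equation}
The \emph{current} of $M_j$ is
\[
K_j:=i[H,M_j]=\sum_Zi[h_Z,M_j]+\sum_k\sum_{x\in Q_j\cap Q_k}\sum_{y\in Q_k}g_k\{m_{k,y},i[m_{k,x},m_{j,x}]\}.
\]
For $\nu=1$, the second sum vanishes and the terms of the first are local.

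\begin{lemma}\label{lemK}
We have
\[
\norm{K_j}_\Sigma+\norm{[H,K_j]}_\Sigma\lesssim_j\ell_j^{d/2-\nu},\qquad\norm{K_j}_\loc\lesssim_j\ell_j^{-d/2-\nu},\qquad\norm{[M_j,K_j]}_\Sigma\lesssim_j\ell_j^{-2\nu}.
\]
\end{lemma}

\begin{proof}
The terms of the first sum have norm $\lesssim_j\ell_j^{-d/2-\nu}$ by \eqref{MO}. Those of the second have norm at most $4|g_k|\ell_k^{-d}\ell_j^{-d/2}$, and $b_k\le b_j+\log(C\ell_k)$ whenever $Q_k$ meets $Q_j$. Summing gives the bounds on $\norm{K_j}_\Sigma$ and $\norm{K_j}_\loc$. The first remains true if a term with support $Z$ is weighted by a fixed power of $b(Z)$. Let $O$ be such a term. Then $[M_k^2,O]=\{M_k,[M_k,O]\}$ has $\Sigma$-norm at most $C\ell_k^{-\nu}\norm O$. Since $\sigma+\nu>0$, \eqref{sums} gives $\norm{[H,O]}_\Sigma\le Cb(Z)^4\norm O$, and this bounds $[H,K_j]$. The last estimate follows from \eqref{MO}.
\end{proof}

We can therefore fix $C_1$ such that $\lambda_j:=C_1b_j^{C_1}\Theta^{1/2}\ell_j^{-\nu}$ satisfies
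\begin{equation}\label{lambda}
4r\norm{K_j}_\loc\le\lambda_j,\qquad\norm{[M_j,K_j]}_\Sigma+\norm{K_j}_\loc\norm{[H,K_j]}_\Sigma\le\lambda_j^2/\Theta .
\end{equation}

\subsection{Low-lying vectors}\label{secG}
This subsection applies to any Hamiltonian on a finite-dimensional space. We represent $\rho$ by the vector $\rho^{1/2}$ in the Hilbert space of Hilbert-Schmidt operators. Observables act by left multiplication, so $\norm T_\rho=\norm{T\rho^{1/2}}$. For an invertible density matrix $\rho$, define the self-adjoint operator $G=G_\rho$ by
\[
G\xi:=\beta^{-1}\big(\xi\log\rho-(\log\rho_\beta)\xi\big).
\]
Then $[G,O]=[H,O]$ for every observable $O$, and $\br{U\rho^{1/2},GU\rho^{1/2}}=\cE(U\rho U^*)$ for unitary $U$. Let $G_-$ be the negative part of $G$. Since $G_-\le\beta^{-1}e^{-\beta G}$ and $e^{-\beta G}\xi=\rho_\beta\xi\rho^{-1}$, we have
\begin{equation}\label{EE}
-\br{\chi,G\chi}\le\br{\chi,G_-\chi}\le\beta^{-1}\tr(\rho_\beta OO^*)\qquad\text{for }\chi=O\rho^{1/2}.
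\end{equation}
We call $\xi$ \emph{low-lying}, and write $\xi\in\cG$, if for some invertible density matrix $\rho$
\[
\xi=O\rho^{1/2}\ \text{ with }\norm O\le1,\qquad\text{and}\qquad\1(|G_\rho|\le\Theta)\xi=\xi .
\]
The expression $G\xi$ always refers to such a $\rho$. Note that $\rho_\beta^{1/2}\in\cG$, that $\norm\xi\le1$ on $\cG$, and that $U_t\cG=\cG$.

\begin{lemma}\label{lemG}
If $\xi\in\cG$, then $G\xi\in C\Theta\,\cG$. If $U$ is unitary, then there is $\xi\in C\cG$, low-lying with respect to $\rho$ up to this factor, such that
\[
\norm{U\rho^{1/2}-\xi}^2\le2\big(\cE(U\rho U^*)+2\beta^{-1}\big)/\Theta .
\]
\end{lemma}

\begin{proof}
We have $e^{isG}(O\rho^{1/2})=(\rho_\beta^{-is/\beta}O\rho^{is/\beta})\rho^{1/2}$. By Fourier inversion, $f(G/\Theta)(O\rho^{1/2})=O'\rho^{1/2}$ with $\norm{O'}\le C_f\norm O$ for every $f\in C_c^\infty(\R)$. For the first claim, take $f(s)=s$ on $[-1,1]$. For the second, take $\xi=f(G/\Theta)U\rho^{1/2}$ with $\1_{[-1/2,1/2]}\le f\le\1_{[-1,1]}$. By \eqref{EE}, the expectation of $|G|$ in $U\rho^{1/2}$ is at most $\cE(U\rho U^*)+2\beta^{-1}$. Markov's inequality gives the claim.
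\end{proof}

\subsection{Kicks}
\begin{lemma}\label{lemKick}
Let $A=e^{iF}$ be a kick of strength $E$ in $B_{3R}$. Then $\norm{[M_k,A]}\le C\ell_k^{-\nu}E^{1/2}$ for all $k$, and $\cE(A\rho A^*)\le2\cE(\rho)+Cb^4E$ for all $\rho$.
\end{lemma}

\begin{proof}
Let $E_k$ be the sum of $\norm{F_Z}^2$ over those $Z$ that meet $Q_k$. There are at most $C\ell_k^d$ such sets, and they are disjoint. By \eqref{MO} and the Cauchy-Schwarz inequality,
\[
\norm{[F,M_k]}\le C\ell_k^{-\nu}E_k^{1/2},\qquad\norm{[F,[F,M_k]]}\le C\ell_k^{-d/2-\nu}E_k .
\]
The first claim follows. We also obtain $\norm{[F,[F,M_k^2]]}\le C\ell_k^{-\nu}E_k$. Similarly, $\norm{[F,[F,h_{Z'}]]}$ is at most $C\norm{h_{Z'}}$ times the sum of $\norm{F_Z}^2$ over $Z$ meeting $Z'$. With \eqref{sums}, this gives $\norm{[F,[F,H]]}\le Cb^4E$. Unitaries preserve the entropy, so Taylor's formula yields
\[
\cE(A\rho A^*)+\cE(A^*\rho A)\le2\cE(\rho)+\norm{[F,[F,H]]}.
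\]
The second term on the left is nonnegative.
\end{proof}

\section{Proof of Theorem \ref{thmSpin} Assuming Two Key Propositions}\label{secMain}

\subsection{Pointers and their local algebras}
For each $j$, we adjoin a copy of $L^2(\R)$ with operators $p_j$ and $q_j=i\partial_{p_j}$. Set
\[
W_j:=e^{-ip_jM_j},\qquad W:=W_{j_*}\cdots W_2W_1,\qquad\text{so that}\qquad W_j^*q_jW_j=q_j+M_j .
\]
Thus the large scales act first. The partial products $W_{<j}$, $W_{\le j}$ and $W_{>j}$ are ordered in the same way. For fixed values of the $p_j$, each of them is a tensor product of on-site unitaries. Define the precision $\Delta_j$ and the rate $\epsilon_j$ by
\begin{equation}\label{Delta}
\Delta_j:=\Theta^{1/6}w_j^{-1}\ell_j^{(\sigma-\nu)/3},\qquad
\epsilon_j:=\Theta^{1/3}w_j\ell_j^{-z}=\frac{\Theta^{1/2}\ell_j^{-\nu}}{\Delta_j}=w_j^3\ell_j^{-\sigma}\Delta_j^2 .
\end{equation}
Let $\varphi$ be the $L^2$-normalized multiple of $e^{-1/(1-p^2)}\1(|p|<1)$. It satisfies the standard Gevrey bound $\norm{\varphi^{(n)}}_2\le(Cn^2)^n$ for $n\ge1$. We define the pointer state $\Phi$ and the isometry $\cW$ by
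\[
\Phi(p):=\prod_j\Delta_j^{1/2}\varphi(\Delta_jp_j),\qquad\cW\xi:=W(\xi\otimes\Phi).
\]

For $Z\subset\Z^d$, let $\cA(Z)$ be the von Neumann algebra generated by
\begin{itemize}
\item the operators on the sites in $Z$,
\item the bounded functions of $q_j$, for all $j$ with $Q_j\cap Z\ne\emptyset$,
\item the bounded functions of $p_j$, for all $j$ with $Q_j\subset Z$.
\end{itemize}
In words, a pointer can be read anywhere in its cube, but moving it requires the whole cube. These algebras increase with $Z$, and \emph{algebras of disjoint sets commute}. The operator
\[
H^{\mathrm{os}}:=\sum_jg_j(2q_jM_j-q_j^2)
\]
is a sum over $x$ of commuting self-adjoint operators affiliated with $\cA(\{x\})$. Its dynamics therefore preserves every $\cA(Z)$. For a cube $Q$ of scale $\ell$, we write $Q^*:=Q_{c_*\ell}$ with a sufficiently large constant $c_*=c_*(d,r_0)$.

\subsection{Key propositions}
\begin{proposition}[Effective Hamiltonian]\label{propEff}
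There is a finite sum $\widehat H=H^{\mathrm{os}}+\sum_QV_Q$ with self-adjoint $V_Q\in\cA(Q^*)$ such that
\begin{align}
\norm{V_Q}&\le Cb(Q)^C\Theta^{1/3}\ell^{-z}&&(Q\text{ of scale }\ell),\label{VQ}\\
\norm{e^{-it\widehat H}\cW\xi-\cW U_t\xi}&\le C|t|\Theta^{1/3}R^{-10}&&(\xi\in\cG,\ t\in\R).\label{inter}
\end{align}
\end{proposition}

\begin{proposition}[Multiscale LRB]\label{propMS}
Let $R$ be large, $1\le L\le R$ and $v>0$. Let $\tau'$ be the dynamics of $H^{\mathrm{os}}+\sum_QV_Q$. Suppose that only cubes of scale $\ell\le L$ meeting $B_{10R}$ occur, and that $V_Q=V_Q^*\in\cA(Q^*)$ with $\norm{V_Q}\le v/\ell$. Then, for every $Z$, every $O\in\cA(Z)$ with $\norm O\le1$, and $v|t|\le R$,
\[
\dist\big(\tau'_t(O),\cA(Z_s)\big)\le e^{-b^2},\qquad s:=b^{C_2}(v|t|+L),
\]
where $C_2$ depends only on $d$.
\end{proposition}

These propositions are proved in Sections \ref{secEff}--\ref{secCur} and in Section \ref{secMS}, respectively.

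\subsection{Completing the proof of Theorem \ref{thmSpin}}
Let $\eta:=E\br t^3R^{-\zeta}\ge R^{-3}$. We may assume $\eta\le b^{-C_*}$ for a large constant $C_*$, since otherwise \eqref{eqSpin} is trivial. Choose
\[
\Theta:=E\eta^{-2/5},\qquad L:=Rb^{-C_2-1},\qquad\text{so that}\qquad(E/\Theta)^{1/2}=\Theta^{1/3}\br tR^{-\zeta/3}=\eta^{1/5}.
\]
In particular, $\Theta^{1/3}\br t\le R$.

Step 1. We transfer the problem to $\widehat H$, whose dynamics we denote by $\widehat\tau$. Write $W=W^{\mathrm{sm}}W^{\mathrm{la}}$, where $W^{\mathrm{la}}$ collects the factors with $\ell_j>L$. Set $\widehat A:=W^{\mathrm{sm}}A(W^{\mathrm{sm}})^*$ and define $\widehat B$ likewise. Only the on-site factors of $W^{\mathrm{sm}}$ in $X$ fail to commute with $A$. Hence $\widehat A\in\cA(X_{8L})$, and similarly $\widehat B\in\cA(Y_{8L})$. On the support of $\Phi$ we have $|p_k|\le\Delta_k^{-1}$. By Lemma \ref{lemKick} and \eqref{Delta},
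\begin{equation}\label{AW}
\norm{\widehat A\cW-\cW A}\le\sum_{\substack{k:\,\ell_k>L\\Q_k\cap X\ne\emptyset}}\frac{\norm{[M_k,A]}}{\Delta_k}\le C\sum_{\substack{k:\,\ell_k>L\\Q_k\cap X\ne\emptyset}}\epsilon_k\lesssim\Theta^{1/3}R^{-z}\le\eta^{1/5}.
\end{equation}
Here we used that the number of cubes of each scale $\ell>L$ that meet $B_{CR}$ is $\lesssim1$. The same bound holds for $B$.

In $[\tau_t(A),B]\rho^{1/2}$, the propagators $U_{\pm t}$ act on the four vectors
\[
\rho^{1/2},\qquad B\rho^{1/2},\qquad AU_t\rho^{1/2},\qquad AU_tB\rho^{1/2}.
\]
By Lemma \ref{lemKick}, each is of the form $U\rho^{1/2}$ with $U$ unitary and $\cE(U\rho U^*)\lesssim E$. By Lemma \ref{lemG}, each is at distance $\lesssim\eta^{1/5}$ from $C\cG$. We move $\cW$ through the products one factor at a time, using \eqref{inter} and \eqref{AW}. This gives
\begin{equation}\label{transfer}
\norm{[\tau_t(A),B]}_\rho\le\norm{[\widehat\tau_t(\widehat A),\widehat B]}+Cb^C\eta^{1/5}.
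\end{equation}

Step 2. Call a cube \emph{inner} if it has scale at most $L$ and meets $B_{10R}$. Let $\tau'$ be the dynamics obtained by keeping only the inner terms $V_Q$. By \eqref{VQ}, Proposition \ref{propMS} applies with $v=Cb^C\Theta^{1/3}R^{1-\zeta/3}$. For $C_*$ large, we have $v|t|\le Cb^CR\eta^{1/5}\le L$. So for $|s|\le|t|$, the operator $\tau'_s(\widehat A)$ is within $e^{-b^2}$ of $\cA(X_{R/2})$. This algebra commutes with $\widehat B$, and hence $\norm{[\tau'_t(\widehat A),\widehat B]}\le2e^{-b^2}$.

Step 3. By Duhamel's formula,
\[
\norm{\widehat\tau_t(\widehat A)-\tau'_t(\widehat A)}\le|t|\sup_{|s|\le|t|}\sum_{Q\text{ not inner}}\norm{[V_Q,\tau'_s(\widehat A)]}.
\]
Since $\tau'_s(\widehat A)\in\cA(B_{11R})$ exactly, only cubes with $Q^*\cap B_{11R}\ne\emptyset$ contribute. For those of scale at most $L$, the set $Q^*$ is disjoint from $X_{R/2}$. Their total contribution is at most $R^Ce^{-b^2}$ by Step 2. Those of scale larger than $L$ contribute at most $2|t|\sum\norm{V_Q}\lesssim|t|\Theta^{1/3}R^{-z}\le\eta^{1/5}$. Together with Step 2 and \eqref{transfer}, this proves \eqref{eqSpin}.\qed

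\section{Construction of the Effective Hamiltonian Assuming the Current Estimate}\label{secEff}

Equilibrium enters the construction only through the following estimate, which is proved in Section \ref{secCur}.

\begin{proposition}[Current estimate]\label{propCur}
For all $j$ and all $\xi\in\cG$, we have $\norm{e^{\pm K_j/\lambda_j}\xi}\le C$.
\end{proposition}

\subsection{An exact identity}
All identities below hold on Schwartz vectors, which are invariant under all the $W_j$. Define
\[
H_j:=H-\sum_{k\le j}g_k(M_k-q_k)^2=\sum_Zh_Z+\sum_{k\le j}g_k(2q_kM_k-q_k^2)+\sum_{k>j}g_kM_k^2 .
\]
Then $H_0=H$ and $H_{j_*}=H^{\mathrm{os}}+\sum_Zh_Z$. Moreover, $W_jH_{j-1}W_j^*=H_j+D_j'+D_j''$, where
\[
D_j':=W_jH_{j-1}W_j^*-H_{j-1},\qquad D_j'':=g_j(M_j-q_j)^2 .
\]
By induction on $j$,
\begin{equation}\label{identity}
WHW^*=H^{\mathrm{os}}+\sum_Zh_Z+\sum_jW_{>j}(D_j'+D_j'')W_{>j}^* .
\end{equation}

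The new terms are local. Indeed, the terms of $H_{j-1}$ that can fail to commute with $M_j$ are
\begin{itemize}
\item $h_Z$, with $Z\cap Q_j\ne\emptyset$;
\item $2g_kq_km_{k,x}$, with $k<j$ and $x\in Q_j\cap Q_k$;
\item $g_kM_k^2$, with $k\ge j$ and $Q_k\cap Q_j\ne\emptyset$. For these, $\ell_k\le\ell_j$.
\end{itemize}
Let $Q_j'$ be the $(8\ell_j+r_0)$-neighborhood of $Q_j$. Then $D_j'$ is a function of the commuting variables $p_j$ and $q_k$ (with $k<j$ and $Q_k\cap Q_j\ne\emptyset$), whose values are Hermitian matrices on the sites in $Q_j'$. Likewise, $D_j''$ is a matrix-valued function of $q_j$. Both are thus self-adjoint, and their bounded functions lie in $\cA(Q_j')$. Neither acts on a pointer $k>j$, so both commute with the on-site factors of $W_{>j}$ outside $Q_j'$. The remaining factors involve only cubes of scale at most $\ell_j$ that meet $Q_j'$. Consequently, for every bounded Borel function $f$,
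\begin{equation}\label{locD}
W_{>j}f(D_j')W_{>j}^*,\quad W_{>j}f(D_j'')W_{>j}^*\ \in\ \cA(Q_j^*).
\end{equation}

\subsection{Moment bounds}
\begin{lemma}\label{lemMom}
For $D\in\{D_j',D_j''\}$, $\xi\in\cG$ and every integer $m\ge1$,
\[
\norm{D^mW_{\le j}(\xi\otimes\Phi)}\le C\big(Cb_j^Cm^4\epsilon_j\big)^m .
\]
\end{lemma}

\begin{proof}
We have $W_{\le j}^*D_j''W_{\le j}=g_jq_j^2$. For $D_j''$, the claim therefore follows from the Gevrey bound and \eqref{Delta}. It remains to treat $T:=W_{\le j}^*D_j'W_{\le j}$.

Step 1. We compute $T$. Let $\Gamma_u:=e^{-iuM_j}W_{<j}$ and $C_k:=i[M_k,M_j]$. Then
\[
T=\int_0^{p_j}\Gamma_u^{-1}\,i[H_{j-1},M_j]\,\Gamma_u\,du,\qquad i[H_{j-1},M_j]=K_j-\sum_{k<j}g_k\{M_k-q_k,C_k\}.
\]
For $k<j$ we have $\Gamma_u^{-1}q_k\Gamma_u=q_k+W_{<k}^{-1}M_kW_{<k}$. Setting $P_{k,u}:=\Gamma_u^{-1}M_k\Gamma_u-W_{<k}^{-1}M_kW_{<k}$, we find
\begin{equation}\label{Tform}
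T=p_jK_j+Y_0(p)+\sum_{k<j}\{q_k,Y_k(p)\},
\end{equation}
where
\begin{align*}
Y_0&:=\int_0^{p_j}\Big(\Gamma_u^{-1}K_j\Gamma_u-K_j-\sum_{k<j}g_k\{P_{k,u},\Gamma_u^{-1}C_k\Gamma_u\}\Big)du,\\
Y_k&:=g_k\int_0^{p_j}\Gamma_u^{-1}C_k\Gamma_u\,du\qquad(1\le k<j).
\end{align*}
Note that $C_k=0$ if $\nu=1$ or if $Q_k\cap Q_j=\emptyset$.

Step 2. We bound $Y_0$ and $Y_k$. Let $p_j$ be real with $|p_j|\le\Delta_j^{-1}$, and let $|p_i|\le2\Delta_i^{-1}$ for $i<j$. If $\nu=0$, we allow these $p_i$ to be complex. In $\norm\cdot_\Sigma$ we take the supremum of each term over this set. By \eqref{Delta}, $\Delta_i^{-1}\ell_i^{-\nu}\le w_i$. Hence, for every site $x$,
\begin{equation}\label{angle}
\sum_{i\le j:\,x\in Q_i}|p_i|\ell_i^{-d/2-\nu}\le C\ell_j^{-d/2}.
\end{equation}
The on-site factors of $\Gamma_u$, of its partial products, and of their inverses are therefore bounded by $C$. (For $\nu=1$ they are unitary.) We telescope over the factors of $\Gamma_u$ and use \eqref{MO} and \eqref{angle}. For every term $O$ of $K_j$, this gives
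\[
\norm{\Gamma_u^{-1}O\Gamma_u-O}\le C\ell_j^{-d/2}\norm O .
\]
For $\nu=0$, the same argument gives $\norm{P_{k,u}}_\Sigma\le C(\ell_k/\ell_j)^{d/2}$, while $\norm{C_k}_\Sigma\le C(\ell_j/\ell_k)^{d/2}$. In this case we also have $|g_k|\Delta_k\le Cb_k^4\Theta^{1/6}w_k^2\ell_k^{-2\sigma/3}$. Combining these bounds with Lemma \ref{lemK} and \eqref{sums}, we obtain in both cases
\begin{equation}\label{Ybound}
\norm{Y_0}_\Sigma+\sum_{k<j}\Delta_k\norm{Y_k}_\Sigma\lesssim_j\Theta^{1/6}\ell_j^{-\nu}\Delta_j^{-1}\le\epsilon_j .
\end{equation}

Step 3. We bound the powers of $T$. Call $K_j/\lambda_j$ a \emph{letter}. If $\nu=0$, also call the operators $q_k/\Delta_k$, $k<j$, letters. Letters commute with each other and with $p_j$. A commutator with $q_k$ is a derivative in $p_k$. Let $Y$ be $Y_0$ or one of the $Y_k$. By Cauchy's estimate, \eqref{nested} and \eqref{lambda}, every $n$-fold commutator of letters with $Y$ has norm at most $n!\norm Y_\Sigma$ on the support of $\Phi$.

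Let $\kappa:=C_3m^2$ with a large constant $C_3$. For smooth vectors $\Xi(p)$ supported in the support of $\Phi$, define
\[
\mathsf N_n(\Xi):=\max\big\{\kappa^{-n'}\norm{\mathsf L_1\cdots\mathsf L_{n'}\Xi}:\ 0\le n'\le n,\ \mathsf L_1,\dots,\mathsf L_{n'}\text{ letters}\big\}.
\]
Clearly $\mathsf N_n(\mathsf L\Xi)\le\kappa\mathsf N_{n+1}(\Xi)$ for each letter $\mathsf L$. For $n\le m$, the Leibniz rule gives
\[
\mathsf N_n(Y\Xi)\le(1+m/\kappa)^n\norm Y_\Sigma\mathsf N_n(\Xi)\le e\norm Y_\Sigma\mathsf N_n(\Xi).
\]
Since $\lambda_j/\Delta_j\lesssim_j\epsilon_j$, it follows from \eqref{Tform} and \eqref{Ybound} that $\mathsf N_n(T\Xi)\lesssim_j\kappa\epsilon_j\mathsf N_{n+1}(\Xi)$ for $n<m$. Finally, Proposition \ref{propCur} gives $\norm{(K_j/\lambda_j)^n\xi}\le Cn!$. Together with the Gevrey bound, this shows that $\mathsf N_m(\xi\otimes\Phi)\le C$ if $C_3$ is large. Iterating $m$ times completes the proof.
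\end{proof}

\subsection{Proof of Proposition \ref{propEff}}
Take $m=m_j:=\lceil(d+12)b_j\rceil$ in Lemma \ref{lemMom} and write its right-hand side as $Cs_j^m$. Then $s_j\lesssim_j\epsilon_j$. For $D\in\{D_j',D_j''\}$, let $\widehat D:=D\1(|D|\le es_j)$. By the spectral theorem,
\begin{equation}\label{truncErr}
\norm{(D-\widehat D)W_{\le j}(\xi\otimes\Phi)}\le(es_j)^{1-m_j}Cs_j^{m_j}\le Cs_je^{-m_j}\qquad(\xi\in\cG).
\end{equation}
Define $\widehat H$ as the right-hand side of \eqref{identity} with $\widehat D_j',\widehat D_j''$ in place of $D_j',D_j''$. Let $V_Q$ be the sum of the truncated terms with $Q_j=Q$. Add each $h_Z$ to $V_Q$ for one cube $Q$ of scale $1$ that meets $Z$. Then \eqref{locD} gives $V_Q\in\cA(Q^*)$, and \eqref{VQ} follows from $\sum_{j:Q_j=Q}w_j\le1$.

For $s\ge1$, at most $Cs^d$ cubes are contained in $B_s$. Summing \eqref{truncErr} over $j$ therefore gives
\[
\norm{(WHW^*-\widehat H)\cW\xi}\le C\Theta^{1/3}\sum_Qb(Q)^Ce^{-(d+12)b(Q)}\le C\Theta^{1/3}R^{-10}\qquad(\xi\in\cG).
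\]
The Schwartz vectors $\cW U_s\xi$ solve the Schr\"odinger equation for $WHW^*$, and $U_s\xi\in\cG$. So Duhamel's formula proves \eqref{inter}.\qed

\section{Proof of the Current Estimate (Proposition \ref{propCur})}\label{secCur}

We drop the index $j$. It suffices to treat the plus sign, since we may replace $M$ by $-M$. For $0\le s\le1/\lambda$, define
\[
\Psi(s):=\sup_{\xi\in\cG}\norm{e^{sK}\xi}^2\le e^{2s\norm K}.
\]
Fix $\xi=O\rho^{1/2}\in\cG$ and put $\chi:=e^{sK}\xi$. Let $\theta:=\Theta/\lambda$ and $U:=e^{-i\theta M}$. By Taylor's formula and \eqref{lambda},
\[
\norm{U^*HU-H+\theta K}\le\tfrac12\theta^2\norm{[M,K]}\le\Theta .
\]
Since $U^*GU-G=U^*HU-H$, it follows that
\begin{equation}\label{three}
\theta\br{\chi,K\chi}\le\br{\chi,G\chi}-\br{U\chi,GU\chi}+\Theta\Psi(s).
\end{equation}
We show that each of the first two terms on the right is at most $C\Theta\Psi(s)$.

Step 1. We have $G\chi=e^{sK}G\xi+(H-e^{sK}He^{-sK})\chi$. Taking real parts,
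\[
\br{\chi,G\chi}=\operatorname{Re}\br{\chi,e^{sK}G\xi}-\sum_{n=2,4,\dots}\frac{s^n}{n!}\br{\chi,(\ad_K^nH)\chi}.
\]
The first term is at most $C\Theta\Psi(s)$, because $G\xi\in C\Theta\,\cG$. For the sum, apply \eqref{nested} to $Y=[K,H]$ and use \eqref{lambda}:
\[
\sum_{n\ge2}\frac{s^n}{n!}\norm{\ad_K^nH}\le Cs^2\norm K_\loc\norm{[K,H]}_\Sigma\le C/\Theta\le C .
\]

Step 2. Let $Y:=UKU^*-K$. Since $U$ is a product of on-site unitaries, it preserves the support of each term of $K$. Hence $\norm Y_\Sigma\le\theta\norm{[M,K]}_\Sigma\le\lambda$. By \eqref{nested} and \eqref{lambda}, $\norm{e^{s'K}Ye^{-s'K}}\le2\lambda$ for $0\le s'\le1/\lambda$. Gronwall's inequality then gives $\norm{e^{s(K+Y)}e^{-sK}}\le e^2$. Now apply \eqref{EE} to $U\chi=(Ue^{sK}O)\rho^{1/2}$. Since $\norm O\le1$ and $\rho_\beta^{1/2}\in\cG$,
\[
-\br{U\chi,GU\chi}\le\beta^{-1}\tr(\rho_\beta Ue^{2sK}U^*)=\beta^{-1}\norm{e^{s(K+Y)}\rho_\beta^{1/2}}^2\le e^4\Theta\Psi(s).
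\]

Step 3. Inserting both bounds into \eqref{three}, we obtain
\[
\frac d{ds}\norm{e^{sK}\xi}^2=2\br{\chi,K\chi}\le C\lambda\Psi(s).
\]
Integrating and taking the supremum over $\xi$ gives $\Psi(s)\le1+C\lambda\int_0^s\Psi$. By Gronwall's inequality, $\Psi(1/\lambda)\le C$.\qed

\section{Proof of Proposition \ref{propMS} via Multiscale Induction}\label{secMS}

Rescaling time, we may assume $v=1$ and $|t|\le R$. There are at most $CR^d$ terms $V_Q$, each of norm at most $1$. Let $c_1\ge1$ be such that $\diam Q^*\le c_1\ell$ for cubes of scale $\ell$. Set
\[
k:=\lceil b^3\rceil,\qquad L_a:=b^{4a},\qquad u_a:=b^{9d+10}(1+1/b)^a .
\]
A cube has \emph{level} $a\ge1$ if its scale satisfies $L_{a-1}\le\ell<L_a$. Let $a_*$ be the smallest $a$ with $L_a>L$; then $a_*\le b$. Let $\tau^a$ be the dynamics of $H^{\mathrm{os}}$ plus all terms of level at most $a$. We prove by induction on $a\le a_*$ that
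\begin{equation}\label{IH}
\dist\big(\tau_t^a(O),\cA(Z_{u_a|t|+L_{a+1}})\big)\le\eta_a:=R^{C_4a}2^{-k}
\end{equation}
for all $Z$, all $O\in\cA(Z)$ with $\norm O\le1$, and $|t|\le R$. For large $R$ we have $\eta_{a_*}\le e^{-b^2}$, $u_{a_*}\le eb^{9d+10}$ and $L_{a_*+1}\le b^8L$. So \eqref{IH} for $a=a_*$ implies the proposition.

\textbf{Base case.} The dynamics $\tau^0$ preserves $\cA(Z)$.

\textbf{Induction step.} Assume \eqref{IH} for $a-1$. Put $u:=u_{a-1}$ and $T:=b^5L_a/u$, and let $V$ be the sum of the terms of level $a$. Consider those terms of $V$ for which $Q^*$ meets a given ball of radius $2b^5L_a$. Their norms sum to at most
\begin{equation}\label{budget}
\sum_{L_{a-1}\le\ell<L_a}\frac C\ell\Big(\frac{b^5L_a}\ell\Big)^d\le\frac{Cb^{9d+4}}{L_a}\le\frac1{8T}.
\end{equation}

1. We first treat small supports and $|t|\le\min\{T,R\}$. For $0\le n\le k$, let $e_n$ be the supremum of
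\[
\dist\big(\tau_t^a(O),\cA(x+B_{s'})\big),\qquad s':=s+u|t|+(n+1)(c_1+1)L_a ,
\]
over such $t$, all $x$, all $s\ge0$ with $s'\le2b^5L_a$, and all $O\in\cA(x+B_s)$ with $\norm O\le1$. Trivially, $e_0\le1$. For $n\ge1$ we use
\[
\tau_t^a(O)=\tau_t^{a-1}(O)+i\int_0^t\tau_{t'}^a\big([V,\tau_{t-t'}^{a-1}(O)]\big)\,dt' .
\]
The distance to a von Neumann algebra is a weak-$*$ lower semicontinuous seminorm, so it may be estimated under the integral. By hypothesis, $\tau^{a-1}_{t-t'}(O)$ is within $\eta_{a-1}$ of an operator $O'$ of norm at most $2$ that belongs to the ball of radius $s+u|t-t'|+L_a$ around $x$. The commutator $[V,O']$ belongs to a ball that is larger by $c_1L_a$. By \eqref{budget}, its norm is at most $1/(2T)$. Applying the definition of $e_{n-1}$ to it, we find
\[
e_n\le(1+2R\norm V)\eta_{a-1}+\tfrac12e_{n-1}.
\]
Hence $e_k\le R^C\eta_{a-1}$, where we used $2^{-k}\le\eta_{a-1}$.

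2. Now let $Z$ be arbitrary, with $t$ as before, and put $s:=u|t|+CkL_a$. Let $\tau''$ be obtained from $\tau^a$ by omitting all terms with $Q^*\not\subset Z_s$. Then $\tau''_t(O)\in\cA(Z_s)$. Part 1 applies to each omitted term, because $uT+CkL_a\le2b^5L_a$. If the constant in $s$ is large enough, it gives
\[
\norm{[V_Q,\tau^a_{t'}(O)]}=\norm{[\tau^a_{-t'}(V_Q),O]}\le2e_k\qquad(|t'|\le|t|).
\]
By Duhamel's formula, $\norm{\tau_t^a(O)-\tau_t''(O)}\le CR^{d+1}e_k$.

3. For general $|t|\le R$, we apply part 2 repeatedly, at most $1+|t|/T\le R^2$ times. The approximants have norm at most $1$, and the errors add up to at most $R^C\eta_{a-1}$. This is at most $\eta_a$ for a suitable $C_4$. The support grows in total by at most
\[
u|t|+(1+|t|/T)CkL_a=u\big(1+Ckb^{-5}\big)|t|+CkL_a\le u_a|t|+L_{a+1}.
\]
This proves \eqref{IH} for $a$.\qed

\section{Proof of Theorem \ref{thmBos} on Long-ranged Bosons}\label{secBos}

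In this section, constants may depend on $E$. As before, we take $0\in X$, $R$ large and $\beta<\infty$. Writing $A$ and $B$ as linear combinations of unitaries, we may assume $A=e^{iF}$ and $B=e^{iF'}$, where $F,F'$ conserve the particle number, are supported in $X,Y$, and have norm at most $\pi$.

We first restrict to the finite-dimensional space $\{N_\Lam\le N_0\}$, with projection $P$. This space is invariant under $H$, $A$, $B$ and all $a_x$. By monotonicity of the relative entropy under pinching, $P\rho P/\tr P\rho$ has excess at most $E/\tr P\rho$ for the restricted Hamiltonian. So it suffices to prove \eqref{eqBos} on this space, for invertible $\rho$ and uniformly in large $N_0$. Section \ref{secG} then applies.

\subsection{Bounds on the occupation numbers}
\begin{lemma}\label{lemInj}
If $\cE(\rho)\le E'$, then $\cE(A\rho A^*)$ and $\cE(B\rho B^*)$ are at most a constant $C(E')$.
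\end{lemma}

\begin{proof}
Let $\mu:=\max_x\tr\rho n_x^2$, attained at the site $x$. Let $\rho'$ be obtained from $\rho$ by tracing out $x$ and replacing it with the vacuum. By subadditivity and the Gibbs variational principle at one site, $S(\rho)-S(\rho')\le1+\tr\rho n_x$. Since $V\ge0$ and $\sum_y|J_{xy}|\le C$, we have $\tr\rho'H\le\tr\rho H-c\mu+C\sqrt\mu$. Thus
\[
0\le\cE(\rho')\le E'-c\mu+C(1+\sqrt\mu),
\]
and so $\mu\le C(E')$. The expectations of $N_X^2$ and of $n_y^2$, $y\notin X$, are the same in $\rho$ and in $A\rho A^*$. Since $\alpha>d$, the terms of $H$ that meet $X$ have total expectation at most $C(1+\mu)$ in absolute value in both states. The other terms and the entropy are unchanged.
\end{proof}

\begin{lemma}\label{lemOcc}
For $\xi\in\cG$, $x\in\Lam$ and $m\ge2$, we have $\br{\xi,n_x^m\xi}\le\big(C(\Theta+m^2)\big)^m$.
\end{lemma}

\begin{proof}
For $1\le k\le m$, let $\mu_k$ be the supremum of $\br{\xi,(n_x+2m)^k\xi}$ over $x$ and $\xi\in\cG$. Let $k<m$ and $\chi:=a_x^k\xi$. Then $G\chi=a_x^kG\xi+[H,a_x^k]\xi$, and
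\[
[H,a_x^k]=-k\sum_yJ_{xy}a_x^{k-1}a_y-\Big(k\sum_yV_{xy}n_y+\tbinom k2V_{xx}\Big)a_x^k .
\]
Using $V\ge0$, we obtain
\[
kV_{xx}\norm{a_x^{k+1}\xi}^2\le-\br{\chi,G\chi}+\norm\chi\norm{a_x^kG\xi}+k\norm\chi\sum_y|J_{xy}|\norm{a_x^{k-1}a_y\xi}.
\]
By \eqref{EE} and $\rho_\beta^{1/2}\in\cG$, the first term on the right is at most $\beta^{-1}\mu_k$. By Lemma \ref{lemG}, the second is at most $C\Theta\mu_k$. By H\"older's inequality, the third is at most $Ck\mu_k$. Hence $\norm{a_x^{k+1}\xi}^2\le C\Theta\mu_k$. Distinguishing $n\le m^2$ from $n>m^2$, we see that for all integers $n\ge0$,
\[
(n+2m)^{k+1}\le e^6\,n(n-1)\cdots(n-k)+3m^2(n+2m)^k .
\]
It follows that $\mu_{k+1}\le C(\Theta+m^2)\mu_k$. Since $\mu_1^2\le\mu_2$, we also get $\mu_1\le C(\Theta+m^2)$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thmBos}}
Let $\eta:=\br t^3R^{-\zeta}$ and $\Theta:=\eta^{-2/17}\le R$. We may assume that $\Theta$ exceeds a large constant, since otherwise \eqref{eqBos} is trivial. In particular, $\br t\le R$.

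Step 1. We truncate the occupation numbers. Let $\bar n_x:=\lceil C_5\Theta b(x)^2\rceil$, let $\Pi$ be the projection onto $\{n_x\le\bar n_x\text{ for all }x\}$, and take $N_0\ge\sum_x\bar n_x$. We apply Lemma \ref{lemOcc} with $m$ a large multiple of $b(x)$, and then choose $C_5$ large. For $\xi\in\cG$, Markov's inequality gives
\[
\norm{\1(n_x\ge\bar n_x)\xi}\le(R+|x|)^{-2d-20},\qquad\norm{\1(N_X>\underline n)\xi}+\norm{\1(N_Y>\underline n)\xi}\le R^{-10},
\]
where $\underline n:=C_5\Theta b^2\le\min_x\bar n_x$. The operator $[a_x^*a_y,\Pi]$ maps distinct occupation basis vectors to orthogonal vectors of norm at most $1+n_x+n_y$. It annihilates a basis vector unless $n_x\ge\bar n_x$ or $n_y\ge\bar n_y$. By the Cauchy-Schwarz inequality and Lemma \ref{lemOcc} with $m=4$,
\begin{equation}\label{PiErr}
\norm{(1-\Pi)\xi}\le CR^{-10},\qquad\norm{[H,\Pi]\xi}\le C\Theta R^{-10}\qquad(\xi\in\cG).
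\end{equation}
Let $\bar H:=\Pi H\Pi$ on the range of $\Pi$, with dynamics $\bar\tau$. Let $\bar A:=\exp(iF\1(N_X\le\underline n))$ and define $\bar B$ likewise. Both commute with $\Pi$, and both are kicks of strength $\pi^2$ for the truncated system. Using Duhamel's formula for the first term, we have for $\xi\in\cG$
\[
\norm{(e^{\mp it\bar H}\Pi-\Pi U_{\pm t})\xi}+\norm{(\bar A\Pi-\Pi A)\xi}+\norm{(\bar B\Pi-\Pi B)\xi}\le CR^{-8}.
\]
Consider the vectors obtained from $\rho^{1/2}$ by successively applying the factors of $\tau_t(A)B$ or of $B\tau_t(A)$. By Lemma \ref{lemInj}, the corresponding states have excess at most $C$. By Lemma \ref{lemG}, each vector is within $C\Theta^{-1/2}$ of $C\cG$. Therefore
\begin{equation}\label{bosRed}
\norm{[\tau_t(A),B]}_\rho\le\norm{[\bar\tau_t(\bar A),\bar B]\,\Pi\rho^{1/2}}+C\Theta^{-1/2}.
\end{equation}

Step 2. We construct a truncated state near equilibrium. Let $\xi\in C\cG$ approximate $\rho^{1/2}$ as in Lemma \ref{lemG}. Put $\bar\xi:=\Pi\xi/\norm{\Pi\xi}$ and $\bar\rho:=\bar\xi\bar\xi^*$. Then $\norm{\bar\xi-\Pi\rho^{1/2}}\le C\Theta^{-1/2}$. Moreover, $\bar\xi=O\rho^{1/2}$ with $\norm O\le C$, so $\bar\xi^*\bar\xi\le C\rho$. Since $\bar\xi^*\bar\xi$ and $\bar\rho$ have the same entropy, operator monotonicity of the logarithm gives
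\[
\cE(\bar\rho)=\br{\bar\xi,G\bar\xi}+\beta^{-1}\tr\bar\xi^*\bar\xi\,(\log\bar\xi^*\bar\xi-\log\rho)\le\br{\bar\xi,G\bar\xi}+C\le C\Theta .
\]
In the last step we used $G\Pi\xi=\Pi G\xi+[H,\Pi]\xi$ and \eqref{PiErr}. The minimal free energy of $\bar H$ is at least that of $H$. So $\bar\rho$ has excess at most $C\Theta$ for $\bar H$ as well.

Step 3. We apply Theorem \ref{thmSpin}. Split each truncated $a_x$ into its real and imaginary parts. Then $\Theta^{-2}\bar H$ has the form \eqref{Hspin}, with the same $\nu$, and it satisfies \eqref{weights}. At inverse temperature $\Theta^2\beta$, the excess of $\bar\rho$ for this Hamiltonian is at most $C$. Theorem \ref{thmSpin}, which was proved under \eqref{weights}, applies at time $\Theta^2t$. With \eqref{bosRed} it yields
\[
\norm{[\tau_t(A),B]}_\rho\le Cb^C(\Theta^6\eta)^{1/5}+C\Theta^{-1/2}\le Cb^C\eta^{1/17}.\qed
\]

\section{Proof of Theorem \ref{thmOpt} on Optimality}\label{secOpt}

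We fill $X$ and $Y$ with many small antiferromagnets. Each behaves like a slow rotor, as in Anderson's picture \cite{Anderson}. A weak kick then displaces the total staggered magnetization by about $tR^{d/2}$ within time $t$. The long-range term turns two such displacements into a phase of order $t^3R^{d-\alpha}$.

\subsection{One patch}
Let $w$ be even and large, and let $n:=w^d$. Consider the spin-$1$ Heisenberg antiferromagnet $h=\sum_{\br{xy}}\vec S_x\cdot\vec S_y$ on the torus $(\Z/w\Z)^d$, with ground state energy $e_0$. Let $m:=\sum_x(-1)^{x_1+\dots+x_d}S_x^1$, so that $\norm m=n$. We use two known results for $d\ge2$; see \cite{DLS,NP,KLS} and the account in \cite[Chs.~2 and~4]{Tasaki}.
\begin{enumerate}[label=(H\arabic*)]
\item \emph{N\'eel order.} The ground state $\omega$ is unique and is a singlet, and $\br{\omega,m^2\omega}\ge cn^2$ with $c>0$ independent of $w$.
\item \emph{Gaussian domination.} For every $s\in\R$,
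\[
h+\tfrac12\sum_{\br{xy}}\big[(S_x^3+S_y^3-s)^2-(S_x^3+S_y^3)^2\big]\ge e_0 .
\]
\end{enumerate}
The left-hand side of (H2) equals $h-2ds\sum_xS_x^3+dns^2/2$. Every multiplet other than a singlet contains a state with $\sum_xS_x^3=1$. Taking $s=2/n$, we obtain
\begin{equation}\label{gap}
h\ge e_0+(2d/n)\,\Pi ,
\end{equation}
where $\Pi$ now projects onto the complement of the singlets. Since $m$ is a component of a vector operator, $(1-\Pi)m(1-\Pi)=0$.

Let $\varsigma$ be the spectral measure of $h-e_0$ in the vector $m\omega$. By \eqref{gap}, it is supported in $[2d/n,\infty)$. By (H1), its mass lies between $cn^2$ and $n^2$. Its first moment is $\frac12\br{\omega,[m,[h,m]]\omega}\le Cn$. Hence it has mass at least $cn^2/2$ in $[2d/n,C/n]$. Define $\chi(s):=\int\sin(\lambda s)\,d\varsigma(\lambda)$. Then $|\chi|\le n^2$ and
\[
\int_0^\infty e^{-s/n}\chi(s)\,ds=\int\frac\lambda{\lambda^2+n^{-2}}\,d\varsigma(\lambda)\ge cn^3 .
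\]
The convolution $(\chi*\chi)(t)=\int_0^t\chi(s)\chi(t-s)\,ds$ thus has Laplace transform at least $c^2n^6$ at $1/n$. It also satisfies $|(\chi*\chi)(t)|\le n^4t$, so times $t>Cn$ contribute at most half of this if $C$ is large. Therefore there is a time $t$ with
\begin{equation}\label{conv}
0<t\le Cn,\qquad(\chi*\chi)(t)\ge cn^5 .
\end{equation}
Finally, let $\mu(s)$ be the expectation of $m$ in $e^{-ish}e^{i\epsilon m}\omega$. By Taylor's formula, uniformly in $s\in\R$,
\begin{equation}\label{resp}
\mu(s)=2\epsilon\chi(s)+O(\epsilon^2n^3).
\end{equation}

\subsection{The Hamiltonian and the state}
Let $\delta>0$ be a small constant. Choose a multiple $R$ of $w$ with $\delta n\le R^{\sigma/3}\le2\delta n$; this is possible for large $w$ because $\sigma<3$. Let $X$ and $Y$ be two boxes of $R^d$ sites at distance $R$, and let $\Lam=X\cup Y$. Tile each box by $P:=R^d/n$ patches of side $w$. Place a copy of $h$ on each patch, folding the torus so that neighbors are at distance at most $2$. Let $H^0$ be the sum of all copies, with ground state $\Omega=\bigotimes\omega$ and ground state energy $E^0$. Let $M_X$ and $M_Y$ be the sums of the copies of $m$ in $X$ and in $Y$. Define
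\[
H:=H^0+gM_XM_Y,\qquad g:=g_0R^{-\alpha},\qquad A:=e^{i\epsilon M_X},\qquad B:=e^{i\epsilon M_Y},\qquad\epsilon:=R^{-d/2},
\]
with $g_0\in(0,1]$ to be chosen. This Hamiltonian has the form \eqref{Hspin}, with $J(x,y)=g\psi((x-y)/R)$ for a fixed $\psi\in C_c^\infty(\R^d\setminus\{0\})$. The operators $A,B$ are kicks of strength $1$. Since $\sigma<3\le3d/2$, we have $\epsilon n\to0$.

We check that $\rho:=|\Omega\rangle\langle\Omega|$ has small excess energy. Label the patches by $i$ and set $\mathcal N:=\sum_i\Pi_i$. Write $m_i=m_i\Pi_i+c_i$, where $c_i:=\Pi_im_i(1-\Pi_i)$. For a unit vector $\xi$ and sums over the patches in $X$, the Cauchy-Schwarz inequality bounds both $\norm{\sum m_i\Pi_i\xi}^2$ and $\norm{\sum c_i^*\xi}^2$ by $Pn^2\br{\xi,\mathcal N\xi}$. Operators on different patches commute, so $\norm{\sum c_i\xi}^2\le\norm{\sum c_i^*\xi}^2+Pn^2$. Hence $M_X^2\le CPn^2(1+\mathcal N)$, and the same holds for $M_Y$. Since $gPn^2\le R^{-\sigma}n\le\delta^{-3}n^{-2}$, \eqref{gap} gives
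\[
H\ge E^0+\frac{2d}n\mathcal N-\frac C{\delta^3n^2}(1+\mathcal N)\ge E^0-\frac C{\delta^3n^2}
\]
for large $n$. As $\br{\Omega,H\Omega}=E^0$, we conclude that $\cE(\rho)\to0$.

\subsection{The commutator}
Take $t$ from \eqref{conv}. Let $\xi_s$ be a solution of the Schr\"odinger equation for $H^0$ that is a product over patches. Suppose that the expectations $x_s,y_s$ of $M_X,M_Y$ in $\xi_s$ are $O(R^{d/2}n)$. By \eqref{resp}, this holds if each box is either in its ground state or has been kicked once. The standard deviations of $M_X$ and $M_Y$ are at most $P^{1/2}n=R^{d/2}n^{1/2}$. Hence
\[
\norm{(M_XM_Y-x_sy_s)\xi_s}\le CR^dn^{3/2}.
\]
By Duhamel's formula, the evolution under $H$ from time $s_0$ to time $s_1$, with $|s_1-s_0|\le t$, agrees with that under $H^0$ up to the factor $\exp(-ig\int_{s_0}^{s_1}x_sy_s\,ds)$. The error is at most $CR^{-\sigma}n^{5/2}$, which tends to zero.

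We apply this to the four propagators in $\tau_t(A)B\Omega$ and $B\tau_t(A)\Omega$. The product $x_sy_s$ vanishes unless both boxes have been kicked. This happens only during the backward evolution in $\tau_t(A)B\Omega$, where $y_s=P\mu(s)$ and $x_s=P\mu(s-t)$. Under $H^0$, the evolved $A$ commutes with $B$. Therefore
\[
\tau_t(A)B\Omega=e^{i\phi}B\tau_t(A)\Omega+o(1),\qquad\phi:=gP^2\int_0^t\mu(s)\mu(s-t)\,ds .
\]
Since $\chi$ is odd and $\epsilon n\to0$, \eqref{conv} and \eqref{resp} give
\[
|\phi|=4gP^2\epsilon^2\big|(\chi*\chi)(t)+O(\epsilon n^6)\big|\ge cg_0R^{-\sigma}n^3\ge cg_0(2\delta)^{-3},
\]
with $c$ independent of $\delta$. Fix $\delta$ so that $c(2\delta)^{-3}\ge\pi$. As $\phi$ is linear in $g_0$, we can choose $g_0\le1$ with $|\phi|=\pi$. Then $\norm{[\tau_t(A),B]\Omega}\to2$, and $t\le Cn\le C\delta^{-1}R^{\sigma/3}$.\qed

\appendix
\section{Decomposition of the Couplings (Proof of Lemma \ref{lemDec})}\label{appDec}

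It suffices to treat one value of $a$, which we suppress. Choose smooth functions $\psi_1$ and $\psi_2$, supported in $\{1/2\le|x|\le2\}$ and $\{|x|\le1\}$, such that $\sum_{\ell=1,2,4,\dots}\psi_1(x/\ell)=1$ for $|x|\ge1$ and $\sum_{u\in\Z^d}\psi_2(x-u)=1$. On pairs of distinct lattice sites, $J$ is the sum of the functions
\[
J_{\ell,u}(x,y):=J(x,y)\,\psi_1\big((x-y)/\ell\big)\,\psi_2(x/\ell-u).
\]
Only finitely many of them are nonzero on $\Lam\times\Lam$. Each vanishes on the diagonal and is supported where $x,y\in\ell u+[-3\ell,3\ell]^d$. By \eqref{kernel}, its derivatives of order $s\le6d+3$ are at most $C\ell^{-\alpha-s}$.

Let $(e_k)_{k\in\Z^d}$ be the real trigonometric basis on $\ell u+[-4\ell,4\ell]^d$, and let $Q$ be the corresponding cube. The Fourier coefficients of $J_{\ell,u}$ are at most $C\ell^{-\alpha}(1+|k|+|k'|)^{-6d-3}$. Multiply each $e_k$ by a smooth cutoff that is supported in this box and equals $1$ on $\ell u+[-3\ell,3\ell]^d$, and divide it by $C(1+|k|)$. We obtain functions $f_k$ with $|f_k|\le1$ and $|\nabla f_k|\le1/\ell$ such that
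\[
J_{\ell,u}(x,y)=\sum_{k,k'}c_{kk'}f_k(x)f_{k'}(y),\qquad|c_{kk'}|\le C\ell^{-\alpha}(1+|k|+|k'|)^{-6d-1}.
\]
Put $S(f):=\sum_xf(x)S_x$ and define $T(f)$ likewise. Since $J_{\ell,u}$ vanishes on the diagonal,
\[
\sum_{x\ne y}J_{\ell,u}(x,y)S_xT_y=\frac12\sum_{k,k'}c_{kk'}\{S(f_k),T(f_{k'})\}=\frac14\sum_{k,k'}\sum_\pm\pm c_{kk'}\big(S(f_k)\pm T(f_{k'})\big)^2 ,
\]
and the series converges in norm. For the index $j=(a,\ell,u,k,k',\pm)$, let $Q_j:=Q$ and
\[
M_j:=\frac{S(f_k)\pm T(f_{k'})}{2C_0b(Q)^2\ell^{d/2}},\qquad g_j:=\pm C_0^2b(Q)^4\ell^dc_{kk'},\qquad w_j:=c\,(1+|k|+|k'|)^{-2d-1/3}.
\]
The weights are summable over $(k,k')\in\Z^{2d}$, and their sum is at most $1$ for small $c$. The bounds on $m_{j,x}$ and $g_j$ follow from \eqref{weights}.

For $\nu=0$, \eqref{MO} is immediate. For $\nu=1$, we have $M_j=\sum_xf(x)n_x$ with $|\nabla f|\le Cb(Q)^{-2}\ell^{-d/2-1}$. Let $O$ be local and supported in a set $Z$ that meets $Q$, and let $x_0\in Z$. Since $[N_Z,O]=0$,
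\[
[M_j,O]=\sum_{x\in Z}\big(f(x)-f(x_0)\big)[n_x,O].
\]
As $\norm{n_x}\le Cb(Q)^2$ on $Z$, this proves \eqref{MO}.\qed

\end{document}
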